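\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{notations}{Notations and conventions}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\sG}{\mathcal G}
\newcommand{\sT}{\mathcal T}
\newcommand{\germh}{\mathfrak h}

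\begin{document}

\title{Abelian varieties with the same Frobenius fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $B$ be abelian varieties over a sufficiently large number field.
We give a necessary and sufficient condition for the Frobenius fields of $B$ to be contained in those of $A$ at a positive proportion of places.
For a given $A$, we show that only finitely many geometric isogeny classes of simple abelian varieties $B$ have this property.
When $A$ satisfies the Mumford-Tate conjecture we find all of them.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the extent to which an abelian variety over a number field can be recovered from the fields generated by its Frobenius eigenvalues.
By Faltings \cite{Faltings}, the eigenvalues themselves determine the isogeny class.
We ask which abelian varieties become indistinguishable when only the fields are retained.

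Let $A$ be an abelian variety over a number field $K$, and let $v$ be a place of good reduction.
The \emph{Frobenius field} $F(A,v)$ is the splitting field over $\bQ$ of the characteristic polynomial of Frobenius at $v$.
Given a second abelian variety $B$ over $K$, we study the places at which
\begin{equation}
\label{inclusion}
	F(B,v) \subset F(A,v).
\end{equation}
We take $K$ large enough for the $\ell$-adic monodromy groups of $A \times B$ to be connected.
Some such assumption is needed: two elliptic curves over $\bQ$ with complex multiplication by different fields share the Frobenius field $\bQ(\sqrt{-p})$ at a quarter of the primes $p$.

Kulkarni, Patankar and Rajan \cite{KPR} proved that two elliptic curves, not both of CM-type, are geometrically isogenous if their Frobenius fields agree on a set of positive upper density.
Khare and Larsen \cite{KhareLarsen} obtained a result of the same kind for pairs of abelian varieties whose monodromy groups are full groups of symplectic similitudes.
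Burungale, Hida and Lai \cite{BHL} showed that a fixed number field is the Frobenius field of a simple abelian variety, not of CM-type and with connected monodromy, only on a set of density zero.

Here we treat arbitrary abelian varieties.
We show that \eqref{inclusion} holds with density $0$ or $1$, and we give the exact condition for density $1$ (Theorem~\ref{criterion}).
For a given $A$, only finitely many geometric isogeny classes of simple $B$ satisfy this condition, although no bound is imposed on the dimension of $B$ or on its field of definition (Theorem~\ref{finiteness}).
These two results are unconditional.
Theorem~\ref{maintheorem} lists these isogeny classes in terms of the Hodge structure of $A$.
To prove that the list is complete we assume the Mumford-Tate conjecture for $A$, but nothing about $B$; we have not been able to remove the assumption on $A$.

The theorem on elliptic curves does not extend as it stands.
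For every $n \geq 3$ there is a simple abelian variety of dimension $n$, not of CM-type, whose Frobenius fields are shared by exactly $\lfloor n/2 \rfloor$ simple abelian varieties, itself included, up to geometric isogeny (Theorem~\ref{ball}, which is unconditional).
In particular, Frobenius fields determine neither the dimension nor the Albert type.
Theorem~\ref{noncompact} gives a large class of abelian varieties for which there is no such ambiguity.

The proofs have two ingredients.
The first is a sieve, of the kind used by Chavdarov \cite{Chavdarov} and Zywina \cite{Zywina}, which converts \eqref{inclusion} into a statement about the semisimple parts of monodromy groups.
The second is the realization of a representation of the semisimple part on an auxiliary abelian variety, after a twist of CM-type chosen to suit all of its Galois conjugates.
This construction goes back to Satake \cite{Satake} and Deligne \cite[\S 2.3]{DeligneCorvallis}; see also the half twists of van Geemen \cite{vanGeemen}, and Abdulali \cite{Abdulali} for the case of $SU(p,1)$.
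Vasiu \cite{Vasiu} and Commelin \cite{Commelin} have applied auxiliary abelian varieties of this kind to the Mumford-Tate conjecture.
The closest antecedent of the first part of Theorem~\ref{maintheorem} is Commelin's theorem on products, in which the conjecture is assumed for both factors.

\begin{notations}
Number fields are subfields of $\Qbar \subset \bC$.
We put $\Gamma = \Gal(\Qbar/\bQ)$ and $\Gamma_K = \Gal(\Qbar/K)$, and $c \in \Gamma$ is complex conjugation.
Unless a ground field is named, abelian varieties, homomorphisms and isogenies are over $\Qbar$.
We write $\End^0(A) = \End(A) \otimes \bQ$, and we let $E(A)$ be the field generated by the images of all homomorphisms from the center of $\End^0(A)$ to $\Qbar$.
It is Galois over $\bQ$, and is totally real or CM.
For each prime $\ell$ we fix an embedding $j \colon \Qbar \to \bC_\ell$, and for a $\Qbar$-vector space $U$ we put $U_\ell = U \otimes_j \bC_\ell$.
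Densities are natural densities.
\end{notations}

\section{Preliminaries}

\subsection{Mumford-Tate groups and monodromy groups}

Let $A$ be an abelian variety, and let $V(A) = H_1(A(\bC),\bQ)$.
Denote by $e_A$ the projection of $V(A)_{\bC}$ onto $V(A)^{-1,0}$ along $V(A)^{0,-1}$, and by $\mu_A$ the cocharacter with derivative $e_A$.
The \emph{Mumford-Tate group} $G(A)$ is the smallest $\bQ$-subgroup of $GL(V(A))$ through which $\mu_A$ factors over $\bC$.
It is connected and reductive.
We write $\germh(A)$ for the derived algebra of $\Lie G(A)$, and $x_A$ for the component of $e_A$ in $\germh(A)_{\bC}$.
Since $e_A + \overline{e}_A = 1$, we have $\overline{x}_A = -x_A$.
The complex structure of $A$ acts on $\germh(A)_{\bR}$ by $\exp(\pi i \ad x_A)$, which is a Cartan involution.

If $A$ is defined over $K$, then $\Gamma_K$ acts on $V(A) \otimes \bQ_\ell$.
Let $G_\ell(A)$ be the identity component of the Zariski closure of its image, and let $\germh_\ell(A)$ be the derived algebra of $\Lie G_\ell(A)$.
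These do not depend on $K$.
We say that $A$ has \emph{connected monodromy} over $K$ if the Zariski closure is connected for every $\ell$.
This can be arranged by a finite extension of $K$ (Serre \cite[no.~133]{SerreOeuvres}).
The group $G(A \times B)$ is a subgroup of $G(A) \times G(B)$ which maps onto both factors, and likewise for $G_\ell$.

\begin{theorem}
\label{basic}
Let $A$ be an abelian variety.
\begin{enumerate}
\item \label{commutant}
\textup{(Faltings \cite{Faltings}, Deligne \cite{DeligneHodge})}
$G_\ell(A)$ is a reductive subgroup of $G(A)_{\bQ_\ell}$, and both groups have commutant $\End^0(A) \otimes \bQ_\ell$.
\item \label{formal}
\textup{(Serre \cite[no.~133]{SerreOeuvres})}
The character group of a maximal torus of $G_\ell(A)_{\bC_\ell}$, together with the set of weights of $V(A) \otimes \bC_\ell$, is independent of $\ell$ up to isomorphism.
\item \label{minuscule}
\textup{(Pink \cite[Corollary 5.11]{Pink})}
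The highest weight of an irreducible $G_\ell(A)$-submodule of $V(A) \otimes \bC_\ell$ is zero or minuscule on each simple factor of $\germh_\ell(A) \otimes \bC_\ell$.
\end{enumerate}
\end{theorem}

The \emph{Mumford-Tate conjecture} for $A$ asserts that $G_\ell(A) = G(A)_{\bQ_\ell}$ for all $\ell$.

By a \emph{constituent} of $A$ we mean an irreducible $G(A)_{\Qbar}$-submodule $U$ of $V(A)_{\Qbar}$.
By Theorem~\ref{basic}.\ref{commutant}, $U_\ell$ is irreducible under $G_\ell(A)$, hence under $\germh_\ell(A)$, and two constituents are isomorphic as soon as they become isomorphic under $G_\ell(A)$.
The isotypic components of $V(A)_{\Qbar}$ are the eigenspaces of the center of $\End^0(A)$.
The group $\Gamma$ permutes the constituents through its action on the coefficients, and it is transitive on their isomorphism classes when $A$ is simple.
Define
\[
	t_U \colon \Gamma \to \bQ, \qquad
	t_U(\gamma) = \frac{\dim (\gamma U)_{\bC}^{-1,0}}{\dim U}.
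\]
Thus $t_U(\gamma)$ is the mean of the eigenvalues of $e_A$ on $(\gamma U)_{\bC}$.
This function factors through $\Gal(E(A)/\bQ)$, and it satisfies
\[
	t_U(c\gamma) = 1 - t_U(\gamma), \qquad t_{\sigma U}(\gamma) = t_U(\gamma\sigma).
\]

The next proposition is a well-known consequence of a theorem of Blasius and Wintenberger.

\begin{proposition}
\label{hodgetate}
Let $\iota \colon \bC \to \bC_\ell$ be an isomorphism of fields.
Then $\iota\mu_A$ is conjugate under $G(A)(\bC_\ell)$ to a cocharacter of $G_\ell(A)_{\bC_\ell}$.
\end{proposition}

\begin{proof}
Let $D$ be the graded $\Qbar$-vector space associated to the Hodge filtration on the first de Rham homology of $A$.
The Hodge-Tate decomposition at the place defined by $\iota|_{\Qbar}$, together with a basis of $\bZ_\ell(1)$, gives an isomorphism $V(A) \otimes \bC_\ell \to D \otimes_\iota \bC_\ell$.
The resulting grading of $V(A) \otimes \bC_\ell$ is defined by the Hodge-Tate cocharacter, which takes values in $G_\ell(A)_{\bC_\ell}$.
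The Hodge decomposition, transported by $\iota$, gives a second isomorphism, for which the grading is defined by $\iota\mu_A$.
Both isomorphisms carry each Hodge tensor of type $(0,0)$ to the class of its de Rham component; for the first one this is \cite[Theorem 0.3]{Blasius}.
Since $G(A)$ is the stabilizer of these tensors, the two isomorphisms differ by an element of $G(A)(\bC_\ell)$.
\end{proof}

The second part of the following lemma is also known \cite{Vasiu, UllmoYafaev}.

\begin{lemma}
\label{center}
Let $A$ be an abelian variety.
\begin{enumerate}
\item \label{character}
A character $\chi$ of $G(A)_{\Qbar}$ such that $\langle \gamma\chi, \mu_A \rangle = 0$ for all $\gamma \in \Gamma$ is trivial.
\item
The centers of $G_\ell(A)$ and $G(A)$ have the same dimension.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the intersection of the kernels of the $\gamma\chi$ is a $\bQ$-subgroup through which $\mu_A$ factors, so it is all of $G(A)$.

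The center of $G_\ell(A)$ lies in $\End^0(A) \otimes \bQ_\ell$, so it is central in $G(A)_{\bQ_\ell}$.
For the opposite inequality, let $\chi$ be a nontrivial character of $G(A)_{\Qbar}$.
Choose $\gamma$ with $\langle \gamma\chi, \mu_A \rangle \neq 0$, and $\iota$ with $\iota \circ \gamma = j$.
Then $\langle j\chi, \iota\mu_A \rangle \neq 0$, so $j\chi$ is nontrivial on $G_\ell(A)$ by Proposition~\ref{hodgetate}.
Hence the geometric character group of $G(A)$ injects into that of $G_\ell(A)$.
The ranks of these groups are the dimensions of the centers.
\end{proof}

It follows that the Mumford-Tate conjecture is equivalent to the equalities $\germh_\ell(A) = \germh(A) \otimes \bQ_\ell$.
It also follows, using Theorem~\ref{basic}.\ref{formal}, that the rank of $\germh_\ell(A)$ is independent of $\ell$.
We denote this rank by $s(A)$.

\begin{remark}
\label{rankremark}
We always have $s(A \times B) \geq s(A)$.
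Equality holds if and only if the kernel of $\Lie G_\ell(A \times B) \to \Lie G_\ell(A)$ is abelian.
In that case the kernel of $G_\ell(A \times B) \to G_\ell(A)$ is central, and the projection identifies $\germh_\ell(A \times B)$ with $\germh_\ell(A)$.
For each constituent $U$ of $B$, the space $U_\ell$ is then an irreducible $\germh_\ell(A)$-module.
\end{remark}

\subsection{Frobenius tori}

Suppose that $A$ has connected monodromy over $K$.
For a place $v$ of good reduction, let $X(A,v)$ be the subgroup of $\Qbar^{\times}$ generated by the Frobenius eigenvalues.
We call $v$ \emph{general} for $A$ if $X(A,v)$ is torsion-free, of rank equal to the rank of $G_\ell(A)$.
Since Frobenius is semisimple, this means that for $v \nmid \ell$ it generates a Zariski-dense subgroup of a maximal torus of $G_\ell(A)$.
A place which is general for $A \times B$ is general for $A$ and for $B$.

We need the following results of Serre and Wintenberger; an account of them is given in \cite[\S 2]{Zywina}.

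\begin{theorem}[{\cite[nos.~133, 136--138]{SerreOeuvres}, \cite{LarsenPink}, \cite{Wintenberger}}]
\label{largeimage}
Let $A$ have connected monodromy over $K$.
Let $\sG_\ell$ be the Zariski closure of the image of $\Gamma_K$ in the $\bZ_\ell$-group scheme of automorphisms of the Tate module.
\begin{enumerate}
\item
The general places have density $1$.
\item
$\sG_\ell$ is a reductive group scheme for all large $\ell$, and the index of the image of $\Gamma_K$ in $\sG_\ell(\bF_\ell)$ is bounded independently of $\ell$.
\item \label{independence}
There is a finite extension $K'$ of $K$ such that the image of $\Gamma_{K'}$ in $\prod_\ell \sG_\ell(\bZ_\ell)$ is the product of its projections.
\end{enumerate}
\end{theorem}

Let $\Lambda(A)$ be the set of primes $\ell$ for which $G_\ell(A)$ is split over $\bQ_\ell$.
Let $k(A)$ be the compositum of all number fields in which all but finitely many primes of $\Lambda(A)$ split completely.

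\begin{lemma}
\label{constants}
The field $k(A)$ is finite and Galois over $\bQ$.
If $v$ is general for $A$, then $\Lambda(A)$ contains all but finitely many of the primes which split completely in $F(A,v)$, and
\[
	E(A) \subset k(A) \subset F(A,v).
\]
\end{lemma}

\begin{proof}
If $v \nmid \ell$, and $\ell$ splits completely in $F(A,v)$, then the maximal torus generated by Frobenius is split, so $\ell \in \Lambda(A)$.
By the Chebotarev density theorem, each of the fields in the definition of $k(A)$ is therefore contained in $F(A,v)$.
The set of these fields is stable under $\Gamma$, so $k(A)$ is Galois.

If $\ell \in \Lambda(A)$, then the irreducible representations of $G_\ell(A)$ over $\bQ_\ell$ are absolutely irreducible.
Hence $\End^0(A) \otimes \bQ_\ell$ is a product of matrix algebras over $\bQ_\ell$, and $\ell$ splits completely in $E(A)$.
\end{proof}

\section{Inclusions of Frobenius fields}

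We begin with the sieve.
It allows us to prescribe, for almost every $v$, the splitting of some auxiliary prime in the Frobenius fields at $v$.

\begin{lemma}
\label{sieve}
Let $C$ have connected monodromy over $K$, and let $\Lambda$ be an infinite subset of $\Lambda(C)$.
For each $\ell \in \Lambda$, let $w_\ell$ be an element of the Weyl group of $G_\ell(C)$.
Then for every $v$ outside a set of density $0$ there is an $\ell \in \Lambda$ with the following property.
For each direct factor $C'$ of $C$ over $K$, the prime $\ell$ splits completely in $F(C',v)$ if and only if $w_\ell$ fixes all the weights of $V(C') \otimes \bQ_\ell$.
\end{lemma}

\begin{proof}
We may discard finitely many primes of $\Lambda$, so assume that $\sG_\ell$ is reductive.
It is then quasi-split over $\bZ_\ell$, and it is split because its generic fiber is.
By means of a split maximal torus we identify the character groups, the Weyl groups and the weights for the two fibers.
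Let $X$ be the character group, and $\Omega \subset X$ the set of weights.
By Theorem~\ref{basic}.\ref{formal} we may regard $(X,\Omega)$ as independent of $\ell$.
Since $\Omega$ generates $X$, the group $\Pi = \Aut(X,\Omega)$ is finite, and it contains the Weyl group.
Fix a $\Pi$-invariant Euclidean norm on $X_{\bR}$.

Write $w = w_\ell$ and $G = \sG_\ell(\bF_\ell)$.
Let $\sT$ be the $G$-conjugacy class of maximal tori of the special fiber which corresponds to $w$.
For $T \in \sT$, conjugation over $\overline{\bF}_\ell$ identifies the character group of $T$ with $X$ in such a way that
\begin{equation}
\label{torus}
	T(\bF_\ell) = \{\, g \in T(\overline{\bF}_\ell) \mid \chi(g)^\ell = (w\chi)(g) \text{ for all } \chi \in X \,\}.
\end{equation}
Call $g \in T(\bF_\ell)$ \emph{separating} if the values $\omega(g)$, for $\omega \in \Omega$, are distinct.
By \eqref{torus}, the dual of the finite group $T(\bF_\ell)$ is $X/(\ell - w)X$.
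If a nonzero $\chi \in X$ has order $m$ in this quotient, then $m\chi = (\ell - w)\xi$ with $\xi \in X$ nonzero, whence
\[
	m \|\chi\| \geq (\ell - 1)\|\xi\|.
\]
The kernel of $\chi$ has index $m$ in $T(\bF_\ell)$.
Applying this to the differences of elements of $\Omega$, we find that the proportion of elements of $T(\bF_\ell)$ which are not separating is $O(1/\ell)$.
Every root is a difference of two elements of $\Omega$, so a separating element is regular, and lies in only one maximal torus.

Take $K'$ as in Theorem~\ref{largeimage}.\ref{independence}, and let $\Delta_\ell$ be the image of $\Gamma_{K'}$ in $G$.
Its index is bounded, so we may assume that the index is less than $\ell$.
Elements of $\ell$-power order then act trivially on $G/\Delta_\ell$, so $\Delta_\ell$ contains the normal subgroup $G^+$ which they generate.
Now $G^+$ is the image of the group of rational points of the simply connected cover of the derived group, and $G = T(\bF_\ell)G^+$ for every maximal torus $T$ \cite[Proposition 1.23]{DeligneLusztig}.
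Hence each coset of $\Delta_\ell$ contains exactly $|T(\bF_\ell)|/[G:\Delta_\ell]$ elements of $T(\bF_\ell)$.
For $T \in \sT$ and $\ell$ large, at least half of these are separating.
The class $\sT$ has at least $|G|/(|\Pi|\,|T(\bF_\ell)|)$ members.
Let $R_\ell \subset G$ be the set of separating elements of all the tori in $\sT$.
It is stable under conjugation, and we have shown that it meets each coset of $\Delta_\ell$ in at least $|\Delta_\ell|/(2|\Pi|)$ elements.

Choose $N$ primes in $\Lambda$.
Each coset of $\Gamma_{K'}$ in $\Gamma_K$ maps onto a product of cosets of the corresponding groups $\Delta_\ell$.
By the Chebotarev density theorem, the places whose Frobenius lies in none of these $N$ sets $R_\ell$ have density at most $(1 - 1/(2|\Pi|))^N$.
Since $N$ is arbitrary, every $v$ outside a set of density $0$ has Frobenius $g \in R_\ell$ for some $\ell \in \Lambda$ with $v \nmid \ell$.

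Fix such a pair $v$, $\ell$.
Let $\Omega' \subset \Omega$ be the set of weights belonging to $C'$, and let $f$ be the monic squarefree integral polynomial whose roots are the Frobenius eigenvalues of $C'$ at $v$.
Frobenius lies in a maximal torus of $G_\ell(C)$, so $\deg f \leq |\Omega'|$.
The reduction of $f$ modulo $\ell$ has the $|\Omega'|$ distinct roots $\omega(g)$, $\omega \in \Omega'$; it is therefore separable and has no other roots.
By Hensel's lemma, $f$ splits over $\bQ_\ell$ if and only if all these roots lie in $\bF_\ell$.
By \eqref{torus}, and because $g$ is separating, $\omega(g) \in \bF_\ell$ if and only if $w\omega = \omega$.
\end{proof}

\begin{theorem}
\label{criterion}
Let $A$ and $B$ be abelian varieties over $K$ such that $A \times B$ has connected monodromy.
The following are equivalent.
\begin{enumerate}
\item \label{positive}
$F(B,v) \subset F(A,v)$ for a set of places of positive upper density.
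\item \label{densityone}
$F(B,v) \subset F(A,v)$ for every place which is general for $A \times B$, and hence for a set of density $1$.
\item \label{intrinsic}
$s(A \times B) = s(A)$ and $E(B) \subset k(A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $C = A \times B$.
Clearly (\ref{densityone}) implies (\ref{positive}).

We show that (\ref{positive}) fails if (\ref{intrinsic}) does.
Suppose first that $s(C) > s(A)$.
The set $\Lambda(C)$ is infinite by Lemma~\ref{constants}.
For each $\ell \in \Lambda(C)$, the kernel of $G_\ell(C) \to G_\ell(A)$ contains the image of a coroot.
Let $w_\ell$ be the corresponding reflection.
It fixes all the weights belonging to $A$.
Since $G_\ell(C)$ acts faithfully, it moves some weight belonging to $B$.
By Lemma~\ref{sieve}, for all $v$ outside a set of density $0$ there is a prime which splits completely in $F(A,v)$ but not in $F(B,v)$.

Suppose next that $E(B) \not\subset k(A)$.
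Then the set $\Lambda$ of primes in $\Lambda(A)$ which do not split completely in $E(B)$ is infinite.
Apply Lemma~\ref{sieve} to $A$ and $\Lambda$, with $w_\ell = 1$.
It shows that $E(B) \not\subset F(A,v)$ outside a set of density $0$.
But $E(B) \subset F(B,v)$ at every place which is general for $B$, by Lemma~\ref{constants}.
So (\ref{positive}) fails in both cases.

Finally, assume (\ref{intrinsic}), let $v$ be general for $C$, and choose $\ell$ with $v \nmid \ell$.
Let $T$ be the maximal torus of $G_\ell(C)$ generated by Frobenius.
By Remark~\ref{rankremark}, the roots of $G_\ell(C)$ factor through the image of $T$ in $G_\ell(A)$.
Their values on Frobenius therefore lie in $X(A,v)$.

Let $\beta$ be a Frobenius eigenvalue of $B$, and let $Z$ be the center of $\End^0(B)$.
Then $\beta$ occurs in an eigenspace of $Z$ in $V(B) \otimes \bC_\ell$; let $d$ be the dimension of this eigenspace, and $\delta$ the determinant of Frobenius on it.
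The product of an element of $Z$ with a power of Frobenius has rational trace, since it lies in the endomorphism algebra of the reduction of $B$.
Hence the $Z \otimes \bQ_\ell$-linear traces of the powers of Frobenius lie in $Z$, and $\delta \in E(B)$.
The eigenspace is isotypic, so any two of its weights differ by a sum of roots.
Consequently
\[
	\beta^d \in \delta \cdot X(A,v) \subset F(A,v),
\]
where we have used $E(B) \subset k(A) \subset F(A,v)$.
If $\sigma \in \Gamma$ fixes $F(A,v)$, then $\sigma(\beta)/\beta$ is a root of unity in the torsion-free group $X(C,v)$.
Thus $\beta \in F(A,v)$.
\end{proof}

Condition (\ref{intrinsic}) depends only on the isogeny classes of $A$ and $B$ over $\Qbar$, so the following definition involves no ground field.

\begin{definition}
We say that $A$ \emph{controls} $B$ if $s(A \times B) = s(A)$ and $E(B) \subset k(A)$.
We say that $A$ and $B$ \emph{have the same Frobenius fields} if each controls the other.
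\end{definition}

By Theorem~\ref{criterion}, $A$ controls $B$ if and only if it controls each simple factor of $B$.
The next proposition supplies invariants which distinguish these factors.

\begin{proposition}
\label{rigidity}
For $i = 1$,~$2$, let $B_i$ be a simple abelian variety with $s(A \times B_i) = s(A)$, and let $U_i$ be a constituent of $B_i$.
Suppose that $t_{U_1} = t_{U_2}$, and that $U_{1,\ell}$ and $U_{2,\ell}$ are isomorphic $\germh_\ell(A)$-modules for some $\ell$.
Then $U_1$ and $U_2$ are isomorphic constituents of $B_1 \times B_2$.
In particular, $B_1$ and $B_2$ are isogenous.
\end{proposition}

\begin{proof}
Let $C = A \times B_1 \times B_2$.
The kernel of $\Lie G_\ell(C) \to \Lie G_\ell(A)$ embeds in the product of the corresponding kernels for $A \times B_1$ and $A \times B_2$, so it is abelian.
Hence $\germh_\ell(C)$ is identified with $\germh_\ell(A)$, and $U_{1,\ell} \cong U_{2,\ell}$ under $\germh_\ell(C)$.

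Let $\chi$ be the character $\det U_1/\det U_2$ of $G(C)_{\Qbar}$.
For every $\gamma \in \Gamma$,
\[
	\langle \gamma\chi, \mu_C \rangle = \dim U_1 \cdot \big(t_{U_1}(\gamma) - t_{U_2}(\gamma)\big) = 0,
\]
so $\chi$ is trivial by Lemma~\ref{center}.\ref{character}.
The center of $\Lie G_\ell(C)$ acts on each $U_{i,\ell}$ by scalars, and it follows that these scalars are the same for $i = 1$,~$2$.
Thus $U_{1,\ell} \cong U_{2,\ell}$ under $G_\ell(C)$.
The conclusion follows from Theorem~\ref{basic}.\ref{commutant}.
\end{proof}

\begin{theorem}
\label{finiteness}
An abelian variety controls only finitely many isogeny classes of simple abelian varieties.
\end{theorem}

\begin{proof}
Fix $A$ and a prime $\ell$.
Let $B$ be simple and controlled by $A$, and let $U$ be a constituent of $B$.
Theorem~\ref{basic}.\ref{minuscule}, applied to $A \times B$, leaves finitely many possibilities for the $\germh_\ell(A)$-module $U_\ell$.
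If $d$ is its dimension, then $t_U$ takes values in $\{0, 1/d, \dots, 1\}$.
Since $E(B) \subset k(A)$, it factors through the finite group $\Gal(k(A)/\bQ)$.
So there are finitely many pairs $(U_\ell, t_U)$, and by Proposition~\ref{rigidity} the pair determines $B$ up to isogeny.
\end{proof}

\section{Abelian varieties associated to admissible pairs}

We now construct the abelian varieties controlled by $A$ from its Hodge structure.
Throughout this section $\germh = \germh(A)$ and $x = x_A$.

The group $\Gamma$ acts, through a finite quotient, on the isomorphism classes of irreducible $\germh_{\Qbar}$-modules.
Since $\germh_{\bR}$ has an inner Cartan involution, $c$ sends each module to its dual.
Thus the image of $c$ is central, and the action factors through the Galois group of a Galois CM-field.

\begin{definition}
An \emph{admissible pair} for $A$ consists of an irreducible $\germh_{\Qbar}$-module $W$, taken up to isomorphism, and a function $t \colon \Gamma \to \bQ$, such that
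\begin{itemize}
	\item
	$t$ factors through the Galois group of a Galois CM-field,
	\item
	$t(c\gamma) = 1 - t(\gamma)$ for all $\gamma \in \Gamma$,
	\item
	for all $\gamma \in \Gamma$, the eigenvalues of $x + t(\gamma)$ on $(\gamma W)_{\bC}$ belong to $\{0,1\}$.
\end{itemize}
An element $\sigma \in \Gamma$ sends $(W,t)$ to the admissible pair $(\sigma W, \gamma \mapsto t(\gamma\sigma))$.
\end{definition}

If $x$ acts nontrivially on $(\gamma W)_{\bC}$, the last condition determines $t(\gamma)$.
If $x$ acts trivially, it says only that $t(\gamma)$ is $0$ or $1$.

We call an abelian variety $B$ \emph{subordinate} to $A$ if the kernel of
\[
	\Lie G(A \times B) \to \Lie G(A)
\]
is abelian.
By Theorem~\ref{basic}.\ref{commutant} and Remark~\ref{rankremark}, this implies $s(A \times B) = s(A)$.
It also identifies $\germh(A \times B)$ with $\germh$, so a constituent $U$ of $B$ becomes an irreducible $\germh_{\Qbar}$-module.
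The action of $\germh_\ell(A)$ on $U_\ell$ is the restriction of this one.
The operator $e_B$ acts on $(\gamma U)_{\bC}$ as the sum of $x$ and a scalar, and the scalar is $t_U(\gamma)$ because $x$ has trace zero.
Hence $(U,t_U)$ is an admissible pair.

\begin{proposition}
\label{construction}
The map $B \mapsto (U,t_U)$ induces a bijection from the isogeny classes of simple abelian varieties subordinate to $A$ to the $\Gamma$-orbits of admissible pairs.
The center of $\End^0(B)$ is isomorphic to the fixed field of the stabilizer of $(U,t_U)$.
\end{proposition}

\begin{proof}
The map is well defined since $\Gamma$ is transitive on the classes of constituents of $B$, and it is injective by Proposition~\ref{rigidity}.
The same proposition, with $B_1 = B_2 = B$, shows that $\sigma$ fixes $(U,t_U)$ if and only if $\sigma U$ and $U$ are isomorphic constituents.
This happens if and only if $\sigma$ fixes the embedding through which the center of $\End^0(B)$ acts on $U$, and the last assertion follows.

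It remains to realize a given admissible pair $(W,t)$.
Choose a Galois CM-field $k$ such that $\Gamma_k$ fixes the pair.
There is an irreducible $\germh_k$-module $V$ such that $V \otimes_k \Qbar$ is a multiple of $W$.
Regard $V$ as a $\bQ$-vector space, and let $r \colon \germh \to \End(V)$ be the action.
In the decomposition
\[
	V_{\bC} = \bigoplus_{\gamma \in \Gal(k/\bQ)} V \otimes_{k,\gamma} \bC,
\]
the summand of index $\gamma$ is a multiple of $(\gamma W)_{\bC}$.
Let $y \in k \otimes \bC$ be the element which acts on this summand by $t(\gamma)$, and put
\[
	e = r(x) + y.
\]
This operator is semisimple, with eigenvalues in $\{0,1\}$.
Since $\overline{x} = -x$ and $\overline{y} = 1 - y$, we have $\overline{e} = 1 - e$.
The image and the kernel of $e$ therefore define a Hodge structure of type $\{(-1,0),(0,-1)\}$ on $V$, with complex structure
\[
	J = i(2e - 1) = r(2ix) + i(2y - 1).
\]

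Let $H$ be the simply connected $\bQ$-group with Lie algebra $\germh$, and let $S$ be the torus of elements $a \in k^{\times}$ with $a\overline{a} = 1$.
Let $P$ be the image of $H \times S$ in $GL(V)$.
The formula for $J$ shows that $J \in \Lie P_{\bR}$, so $J = \exp(\pi J/2)$ lies in $P(\bR)$.
Conjugation by $J$ acts on $r(\germh_{\bR})$ by $\exp(\pi i \ad r(x))$, and $S(\bR)$ is compact.
It is thus a Cartan involution of $P_{\bR}$.
By Deligne's criterion \cite[1.1.15--1.1.18]{DeligneCorvallis}, $V$ is polarizable, so $V = H_1(B',\bQ)$ for a complex abelian variety $B'$.

Let $\mathfrak z$ be the center of $\Lie G(A)$, and let
\[
	\mathfrak q = \{\, (u + z,\ r(u) + a) \mid u \in \germh,\ z \in \mathfrak z,\ a \in k \,\}.
\]
This is the Lie algebra of a $\bQ$-subgroup of $GL(V(A)) \times GL(V)$, namely the image of the product of $H$, the center of $G(A)$, and $\Res_{k/\bQ} \bG_m$.
Since $(e_A,e) \in \mathfrak q_{\bC}$, we have $\Lie G(A \times B') \subset \mathfrak q$.
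It follows that the kernel of the projection to $\Lie G(A)$ is abelian, and that $\germh(A \times B')$ is the graph of $r$.

We claim that $B'$ is defined over $\Qbar$.
Choose polarizations and sufficiently fine level structures.
The Shimura variety attached to $G(A \times B')$ maps to the two Siegel moduli varieties containing $A$ and $B'$, by morphisms defined over $\Qbar$ \cite[\S 5]{DeligneBourbaki}.
The first morphism has zero-dimensional fibers, because $G(A \times B')$ and $G(A)$ have the same adjoint group.
The point defined by $A \times B'$ lies in the fiber over a $\Qbar$-point.
It is therefore a $\Qbar$-point, and so is its image under the second morphism.

Thus $B'$ is subordinate to $A$.
Any irreducible $\germh_{\Qbar}$-submodule of the summand $V \otimes_k \Qbar$ of $V_{\Qbar}$ is a constituent of $B'$, and its pair is $(W,t)$.
It maps isomorphically onto a constituent of some simple factor $B$ of $B'$.
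\end{proof}

In particular, every admissible pair fixed by $\Gamma_{k(A)}$ gives an abelian variety controlled by $A$.
We now prove the converse.

\begin{theorem}
\label{maintheorem}
Let $A$ be an abelian variety which satisfies the Mumford-Tate conjecture.
\begin{enumerate}
\item \label{transfer}
Every abelian variety $B$ with $s(A \times B) = s(A)$ is subordinate to $A$, and $A \times B$ satisfies the Mumford-Tate conjecture.
\item
The field $k(A)$ is the fixed field of the kernel of the action of $\Gamma$ on the based root datum of $G(A)$.
\item
The isogeny classes of simple abelian varieties controlled by $A$ correspond bijectively to the $\Gamma$-orbits of admissible pairs $(W,t)$ such that $t$ factors through $\Gal(k(A)/\bQ)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that $B$ is subordinate to $A$.
The hypothesis passes to the simple factors of $B$, and a product of abelian varieties subordinate to $A$ is subordinate to $A$.
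So let $B$ be simple, let $U$ be a constituent of $B$, and put $C = A \times B$.
Fix a prime $\ell$.
By Remark~\ref{rankremark} and the assumption on $A$,
\[
	\germh_\ell(C) \cong \germh_\ell(A) = \germh \otimes \bQ_\ell.
\]
Hence there is an irreducible $\germh_{\Qbar}$-module $W$ with $W_\ell \cong U_\ell$.

We claim that $(W,t_U)$ is admissible.
Only the third condition needs proof.
Let $\gamma \in \Gamma$, and choose an isomorphism $\iota \colon \bC \to \bC_\ell$ with $\iota \circ \gamma = j$.
Then
\begin{equation}
\label{transport}
	(\gamma U)_{\bC} \otimes_\iota \bC_\ell = U_\ell, \qquad
	(\gamma W)_{\bC} \otimes_\iota \bC_\ell = W_\ell.
\end{equation}
By Proposition~\ref{hodgetate}, $\iota e_C$ is conjugate under $G(C)(\bC_\ell)$ to an element $x' + z$ of $\Lie G_\ell(C) \otimes \bC_\ell$, where $x'$ is in the derived algebra and $z$ is central.
The space $U_\ell$ is stable under $G(C)$.
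By \eqref{transport}, the eigenvalues of $x' + z$ on it belong to $\{0,1\}$ and have mean $t_U(\gamma)$.
Since $x'$ has trace zero and $z$ acts by a scalar, that scalar is $t_U(\gamma)$.
Now project to $\Lie G_\ell(A) \otimes \bC_\ell = \Lie G(A) \otimes \bC_\ell$.
The image of $z$ is central, so the image of $x'$ is conjugate to $\iota x$ under $G(A)(\bC_\ell)$.
The eigenvalues of $x'$ on $U_\ell \cong W_\ell$ are therefore those of $\iota x$ on $W_\ell$.
Using \eqref{transport} again, we see that the eigenvalues of $x + t_U(\gamma)$ on $(\gamma W)_{\bC}$ belong to $\{0,1\}$.
This proves the claim.

Proposition~\ref{construction} now gives a simple abelian variety $B'$, subordinate to $A$, with a constituent $U'$ whose pair is $(W,t_U)$.
We have $t_{U'} = t_U$, and $U'_\ell \cong W_\ell \cong U_\ell$ under $\germh_\ell(A)$.
By Proposition~\ref{rigidity}, $B$ is isogenous to $B'$, and so it is subordinate to $A$.

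For any $B$ as in (\ref{transfer}) and any $\ell$, the algebras $\germh_\ell(A \times B) \subset \germh(A \times B) \otimes \bQ_\ell$ now both project isomorphically onto $\germh \otimes \bQ_\ell$.
They are therefore equal, and $A \times B$ satisfies the Mumford-Tate conjecture by Lemma~\ref{center}.

Let $k$ be the fixed field described in (2).
For all but finitely many $\ell$ the group $G_\ell(A) = G(A)_{\bQ_\ell}$ is quasi-split, and it is then split if and only if $\ell$ splits completely in $k$.
By the Chebotarev density theorem, $k(A) = k$.

By (\ref{transfer}), a simple abelian variety $B$ is controlled by $A$ if and only if it is subordinate to $A$ and $E(B) \subset k(A)$.
By Proposition~\ref{construction}, and since $k(A)$ is Galois, this inclusion holds if and only if $\Gamma_{k(A)}$ fixes the pair $(W,t)$ of $B$.
By (2), $\Gamma_{k(A)}$ fixes every highest weight, and hence every $W$.
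This proves (3).
\end{proof}

\section{Abelian varieties without compact factors}

When $\germh(A)_{\bR}$ has no compact factors, the admissible pairs can be read from Satake's classification \cite{Satake}, \cite[1.3.9]{DeligneCorvallis}.
Consider a noncompact simple factor of $\germh(A)_{\bR}$.
The irreducible representations of it on which $x_A$ has exactly two eigenvalues are as follows:
\[
\begin{array}{ll}
	\mathfrak{su}(p,1) & \text{the exterior powers } \bigwedge^1, \dots, \bigwedge^p; \\
	\mathfrak{su}(p,q),\ p, q \geq 2 & \text{the standard representation and its dual}; \\
	\mathfrak{sp}_{2n}(\bR) & \text{the standard representation}; \\
	\mathfrak{so}^*(2n),\ n \geq 5 & \text{the standard representation}; \\
	\mathfrak{so}(2,2m-1),\ m \geq 2 & \text{the spin representation}; \\
	\mathfrak{so}(2,2m),\ m \geq 3 & \text{the two half-spin representations}.
\end{array}
\]
The half-spin representations are dual to each other when $m$ is even.
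So there is only one such representation up to duality, except for $\mathfrak{su}(p,1)$ with $p \geq 3$, and $\mathfrak{so}(2,2m)$ with $m \geq 3$ odd.
We call these two families \emph{exceptional}.

\begin{theorem}
\label{noncompact}
Let $A$ be a simple abelian variety satisfying the Mumford-Tate conjecture.
Suppose that $\germh(A)_{\bR}$ has no compact factors, and has a simple factor which is not exceptional.
Then every abelian variety controlled by $A$ is isogenous to the product of a power of $A$ and an abelian variety of CM-type.
If $k(A)$ is totally real, the second factor is zero.
\end{theorem}

\begin{proof}
Let $(W,t)$ be admissible, with $W$ nontrivial.
The component of $x_A$ in each simple factor is nonzero.
So each factor which acts nontrivially on $W$ contributes at least $1$ to the difference between the largest and smallest eigenvalues of $x_A$.
Hence exactly one factor acts nontrivially.
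The same holds for every $\gamma W$, so $t$ is determined by $W$.

This applies to a constituent $U$ of $A$.
The conjugates of $U$ are jointly faithful, so $\Gamma$ permutes the simple factors transitively.
After conjugating $U$ and $W$, we may assume that both are representations of the same nonexceptional factor.
Then $W$ is isomorphic to $U$ or to its dual $cU$.
Thus there is just one orbit of admissible pairs with $W$ nontrivial, and it is the orbit of $A$.
The pairs with $W$ trivial give abelian varieties whose Mumford-Tate group is a torus, that is, abelian varieties of CM-type.
The first assertion follows from Theorem~\ref{maintheorem}.
The second holds because $E(B)$ is not totally real when $B$ is a nonzero abelian variety of CM-type.
\end{proof}

For example, if $G_\ell(A)$ is the full group of symplectic similitudes for all $\ell$, then $k(A) = \bQ$, and $A$ controls only the abelian varieties isogenous to its powers.

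We turn to the first exceptional family.
Abelian varieties as in the next theorem exist over $\Qbar$ for every $Z$ and every $n \geq 3$, by Shimura \cite[Theorem 5]{Shimura} and specialization \cite{Noot}.

\begin{theorem}
\label{ball}
Let $A$ be an abelian variety of dimension $n \geq 3$ such that $\End^0(A)$ is an imaginary quadratic field $Z$, acting on $\Lie A$ with multiplicities $(n-1,1)$.
Up to isogeny, the simple abelian varieties controlled by $A$ are the elliptic curve $A_0$ with complex multiplication by $Z$, and pairwise nonisogenous abelian varieties
\[
	A_1 = A,\ A_2,\ \dots,\ A_{\lfloor n/2 \rfloor}.
\]
Those with the same Frobenius fields as $A$ are the $A_i$ with $i \geq 1$.
If $1 \leq i < n/2$, then $\dim A_i = \binom{n}{i}$ and $\End^0(A_i) = Z$.
If $n$ is even, the center of $\End^0(A_{n/2})$ is $\bQ$.
\end{theorem}

\begin{proof}
The algebra $\germh(A)$ is contained in the special unitary algebra $\mathfrak{su}$ of a hermitian form on the $Z$-vector space $V(A)$.
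Let $U$ be the eigenspace of $Z$ for which $t_U(1) = (n-1)/n$.
The group $G_\ell(A)$ is irreducible on $U_\ell$.
By Proposition~\ref{hodgetate} it has a cocharacter acting there with weights $1$ and $0$, of coprime multiplicities $n-1$ and $1$.
By Serre \cite[Proposition 5]{SerreDriebergen}, a connected reductive group with these properties maps onto $GL(U_\ell)$.
Hence $\germh_\ell(A) = \mathfrak{su} \otimes \bQ_\ell$, and we recover the known fact that $A$ satisfies the Mumford-Tate conjecture.
Since $n \geq 3$, the algebra $\mathfrak{su} \otimes \bQ_\ell$ is split exactly when $\ell$ splits in $Z$.
The center of $G(A)$ splits over $Z$, so $k(A) = Z$.

The modules $W$ which can occur in an admissible pair are the $\bigwedge^i U$ with $0 \leq i \leq n-1$.
For $i = 0$ there are two functions $t$ on $\Gal(Z/\bQ)$; they are conjugate, and give $A_0$.
For $i \geq 1$ the eigenvalues of $x_A$ on $\bigwedge^i U_{\bC}$ are $i/n$ and $i/n - 1$, and the complex conjugate of $\bigwedge^i U$ is $\bigwedge^{n-i} U$.
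So there is exactly one admissible $t$, given by
\[
	t(1) = 1 - i/n, \qquad t(c) = i/n.
\]
Complex conjugation exchanges the pairs of indices $i$ and $n-i$.
Theorem~\ref{maintheorem} and Proposition~\ref{construction} now give the list of abelian varieties, and the centers of their endomorphism algebras.
For $1 \leq i < n/2$ we may take $k = Z$ and $V = \bigwedge_Z^i V(A)$ in the proof of Proposition~\ref{construction}.
Then $V_{\Qbar}$ is the sum of two nonisomorphic conjugate constituents, so $V(A_i) = V$ and $\End^0(A_i) = Z$.

For $i \geq 1$, the algebra $\germh_\ell(A \times A_i) \cong \mathfrak{su} \otimes \bQ_\ell$ acts faithfully on $V(A_i) \otimes \bQ_\ell$, so it is isomorphic to $\germh_\ell(A_i)$.
Hence $s(A \times A_i) = s(A_i)$, and every prime of $\Lambda(A_i)$ splits in $Z$.
Thus $E(A) = Z \subset k(A_i)$, and $A_i$ controls $A$.
Since $s(A_0) = 0$, the curve $A_0$ does not control $A$.
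\end{proof}

\begin{remark}
Compact factors give a second source of coincidences, in which $W$ stays fixed and $t$ varies.
Let $A$ have dimension $2n$, with $n \geq 3$, and let $\End^0(A)$ be a quartic CM-field $Z$.
Suppose that the embeddings $\tau_1$, $\overline{\tau}_1$, $\tau_2$, $\overline{\tau}_2$ of $Z$ occur in $\Lie A$ with multiplicities $n-1$, $1$, $n$, $0$.
Let $U$ be the $\tau_1$-eigenspace.
Put $t(\gamma) = 1 - t_U(\gamma)$ if $\gamma\tau_1 \in \{\tau_2, \overline{\tau}_2\}$, and $t(\gamma) = t_U(\gamma)$ otherwise.
Then $(U,t)$ is admissible.
The eigenvalues of $x_A$ distinguish $U$ from the other three eigenspaces, so the stabilizer of the $\germh(A)_{\Qbar}$-module $U$ is the stabilizer of $\tau_1$.
It fixes both $t$ and $t_U$.
Hence $(U,t)$ defines a simple abelian variety $B$ which is not isogenous to $A$, and whose endomorphism algebra has center $Z$.
Since $\germh(A)$ acts faithfully on $V(B)$, each of $A$ and $B$ is subordinate to the other.
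As $E(A) = E(B)$, Lemma~\ref{constants} shows that they have the same Frobenius fields.
\end{remark}

\end{document}
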